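\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title[Strong competition with arbitrary power couplings]{Segregated limits and entire solutions of strongly competitive Schr\"odinger systems with arbitrary power couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponents for which positive solutions of
\[
-\Delta u+u=u^p-\Lambda u^{a_1}v^{a_2},\qquad -\Delta v+v=v^p-\Lambda u^{b_1}v^{b_2}\qquad\text{in }\R^N
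\]
can converge, as $\Lambda\to+\infty$, to the positive and negative parts of a sign-changing solution $W$ of $-\Delta W+W=|W|^{p-1}W$. The condition is $\{a_1,a_2\}=\{b_1,b_2\}$ and $a_1<b_1+1$. It is necessary for every $W$. It is sufficient for every $W$ that is nondegenerate in some symmetry class, whatever its nodal set. For such solutions this settles a question of Esposito, Figueroa, Pistoia and Vaira. The proof identifies the strong competition limit for couplings with neither a variational nor a Lotka--Volterra structure. For any number of components with pairwise balanced exponents, the limit satisfies the differential inequalities of a Lotka--Volterra system, with effective coefficients given by a one-dimensional problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour as $\Lambda\to+\infty$ of the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
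&-\Delta u+u=u^p-\Lambda u^{a_1}v^{a_2}&&\text{in }\R^N,\\
&-\Delta v+v=v^p-\Lambda u^{b_1}v^{b_2}&&\text{in }\R^N.
\end{aligned}\right.
\end{equation}
Here $N\ge2$, $p>1$, $(N-2)p<N+2$, and
\begin{equation}\label{exp}
a_1,b_2\ge1,\qquad a_2,b_1>0,
\end{equation}
so that each equation obeys the strong maximum principle. Solutions are classical, and $W^\pm=\max\{\pm W,0\}$.

Two couplings are well understood: the Lotka--Volterra one, $(uv,uv)$, and the Bose--Einstein one, $(uv^2,u^2v)$. For both, bounded families of solutions segregate, and $u-v$ converges along subsequences to a solution of
\begin{equation}\label{nls}
-\Delta W+W=|W|^{p-1}W\quad\text{in }\R^N.
\end{equation}
In the first case one subtracts the equations \cite{DD,CTV}. In the second, the result is due to Dancer, Wang and Zhang \cite{DWZ}, following \cite{NTTV,TT}. It depends on the variational structure through Almgren's monotonicity formula, and so does the theory for other variational powers \cite{STTZ,SZ}. For general exponents neither tool is available, and to our knowledge the limit has not been identified.

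Esposito, Figueroa, Pistoia and Vaira \cite{EFPV} recently posed the following problem for general exponents.

\medskip\noindent
\textbf{(Q1)} \emph{Let $W$ be a sign-changing solution of \eqref{nls}. Is $(W^+,W^-)$ a limit of positive solutions of \eqref{sys} as $\Lambda\to+\infty$?}

\medskip
The earlier results concern the two classical couplings. For the Lotka--Volterra system in bounded domains, Dancer and Du \cite{DD} showed that nondegenerate solutions persist; see \cite{LT} for more species. For the Bose--Einstein system, radial solutions are treated in \cite{WW,TV,CS}, planar solutions with a smooth nodal line in \cite{KPV}, and partial results in general domains are in \cite{D}. In \cite{EFPV} the question is left open. There $W$ is replaced by an approximate solution whose peaks move apart as $\Lambda$ grows.

To state the answer, let $W\in H^1(\R^N)$ solve $-\Delta W+W=f(W)$, and let $\mathcal Z_W$ be the kernel of $-\Delta+1-f'(W)$ in $H^1(\R^N)$. We call $W$ \emph{nondegenerate} if $\mathcal Z_W$ consists of the functions $X\cdot\nabla W$, with $X$ an infinitesimal rigid motion. Given a subgroup $G$ of $O(N)$, we call $W$ \emph{$G$-nondegenerate} if it is $G$-invariant and $\mathcal Z_W$ contains no nonzero $G$-invariant function.

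\begin{thm}\label{main}
Let $W\in H^1(\R^N)$ be a sign-changing solution of \eqref{nls}.
\begin{enumerate}
\item[(i)] Suppose that nonnegative solutions of \eqref{sys} with $\Lambda=\Lambda_n\to+\infty$ are locally uniformly bounded and converge a.e.\ to $(W^+,W^-)$. Then
\begin{equation}\label{star}
\{a_1,a_2\}=\{b_1,b_2\}\qquad\text{and}\qquad a_1<b_1+1 .
\end{equation}
\item[(ii)] Assume \eqref{star}, and let $W$ be $G$-nondegenerate for some $G$. Then for every large $\Lambda$ the system \eqref{sys} has a positive solution $(u_\Lambda,v_\Lambda)$, and $(u_\Lambda,v_\Lambda)\to(W^+,W^-)$ in $H^1\cap L^\infty$. If moreover $b_1=a_1+1$, as for the Bose--Einstein coupling, the same holds for every nondegenerate $W$, symmetric or not.
\end{enumerate}
\end{thm}

Ao, Musso and Wei \cite[Theorem 1.1]{AMW} proved that the non-radial solutions of Musso, Pacard and Wei \cite{MPW} include a sequence of nondegenerate ones with unbounded energy. These are invariant under the group $G$ generated by a rotation of the $(x_1,x_2)$-plane and the reflections $x_i\mapsto-x_i$, $i\ge2$. No nonzero infinitesimal rigid motion commutes with $G$. Averaging over $G$ then shows that they are $G$-nondegenerate. So \emph{for these solutions, which motivated \cite{EFPV}, the answer to \textup{(Q1)} is yes if and only if \eqref{star} holds.}

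Theorem \ref{main} follows from a description of the limit for general exponents. Set
\[
\sigma=b_1+1-a_1,\qquad \tau=a_2+1-b_2 .
\]
We call the exponents \emph{balanced} if $\sigma=\tau>0$, that is, $a_1+a_2=b_1+b_2$ and $a_1<b_1+1$. We will show that in this case the problem
\[
U''=U^{a_1}V^{a_2},\qquad V''=U^{b_1}V^{b_2}\quad\text{in }\R,\qquad U(-\infty)=V(+\infty)=0
\]
has positive solutions with linear growth, and that the number
\[
\kappa=\kappa(a_1,a_2,b_1,b_2)=\frac{U'(+\infty)}{|V'(-\infty)|}
\]
is the same for all of them.

\begin{thm}\label{two}
Let $(u_n,v_n)$ be nonnegative, locally uniformly bounded solutions of the equations \eqref{sys} in a connected open set $\Omega$, with $\Lambda=\Lambda_n\to+\infty$. Suppose they converge a.e.\ to $(u,v)$, as is always true along a subsequence.
\begin{enumerate}
\item[(i)] If $\sigma=\tau>0$, the convergence is locally uniform and in $H^1_{loc}$, and $(u,v)=(w^+,w^-/\kappa)$, where
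\begin{equation}\label{lim}
-\Delta w+w=(w^+)^p-\kappa^{1-p}(w^-)^p .
\end{equation}
Moreover
\begin{equation}\label{sign}
\sign(\kappa-1)=\sign(b_1b_2-a_1a_2).
\end{equation}
\item[(ii)] If $\sigma\ne\tau$, or if $\sigma=\tau<0$, then $u\equiv0$ or $v\equiv0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{conv}
Let $\sigma=\tau>0$, and let $W\in H^1(\R^N)$ be a sign-changing solution of \eqref{lim}. Assume that $W$ is $G$-nondegenerate for some $G$, or that $\sigma=2$ and $W$ is nondegenerate. Then for every large $\Lambda$ the system \eqref{sys} has a positive solution, and these solutions converge to $(W^+,W^-/\kappa)$ in $H^1\cap L^\infty$.
\end{thm}

The limit can be identified for any number of components. Consider
\begin{equation}\label{many}
-\Delta u_i=f_i(x,u)-\sum_{j\ne i}\Lambda_{ij}\,u_i^{a_{ij}}u_j^{b_{ij}}\quad\text{in }\Omega,\qquad i=1,\dots,d,
\end{equation}
where the $f_i$ are continuous and $|f_i(x,u)|\le Lu_i$ on each compact set, for some $L$.

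\begin{thm}\label{univ}
Assume, for all $i\neq j$, that
\[
a_{ij}\ge1,\qquad b_{ij}>0,\qquad a_{ij}+b_{ij}=a_{ji}+b_{ji},\qquad \sigma_{ij}:=b_{ji}+1-a_{ij}>0 .
\]
Take a locally uniformly bounded sequence of nonnegative solutions of \eqref{many}, along which $\Lambda_{ij}\to+\infty$ and $\Lambda_{ij}/\Lambda_{ji}\to\lambda_{ij}\in(0,\infty)$. Then a subsequence converges locally uniformly and in $H^1_{loc}$. The limit satisfies $u_iu_j=0$ for $i\ne j$ and, in the sense of distributions,
\begin{equation}\label{classS}
-\Delta u_i\le f_i(x,u),\qquad
-\Delta\Big(u_i-\sum_{j\ne i}\kappa_{ij}u_j\Big)\ge f_i(x,u)-\sum_{j\ne i}\kappa_{ij}f_j(x,u),
\end{equation}
where $\kappa_{ij}=\lambda_{ij}^{1/\sigma_{ij}}\,\kappa(a_{ij},b_{ij},b_{ji},a_{ji})=1/\kappa_{ji}$.
\end{thm}

\begin{rem}
The inequalities \eqref{classS} are those of Conti, Terracini and Verzini \cite{CTV} for a Lotka--Volterra system whose competition rates have ratios $\kappa_{ij}$. For the symmetric cubic coupling they were conjectured by Terracini and proved in \cite{DWZ}. Theorem \ref{univ} extends this to all balanced powers, and the proof uses no monotonicity formula. It also covers the cubic coupling with non-symmetric coefficients, where $\kappa_{ij}=\sqrt{\lambda_{ij}}$.
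\end{rem}

\begin{rem}
By Theorem \ref{two}(ii), when $\sigma\ne\tau$ the peaks of the two components of a bounded family must move apart, as they do in \cite{EFPV}. Unbalanced powers have been studied for fast reaction limits in which only one component diffuses \cite{IMMN,Ts}. For the Bose--Einstein coupling, non-radial solutions with large $\Lambda$ were already found in \cite{WW2} by symmetric minimization, without prescribing their limit.
\end{rem}

\begin{rem}
We do not treat degenerate $W$. Outside the variational case $\sigma=2$, we also do not treat solutions whose symmetries leave some rigid motion free. No uniqueness or rate of convergence is claimed. When $\sigma=\tau=0$ we prove only what Theorem \ref{main} requires.
\end{rem}

The main step is a barrier built from the one-dimensional profile, in the spirit of the viscosity approach to free boundaries \cite{CaS}. It yields both the compactness and the transmission condition. For the cubic coupling the profile was studied in \cite{BLWZ,BTWW}. Existence is obtained by deforming the exponents to the Lotka--Volterra ones, where the degree is computed by the method of \cite{DD}.

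Section \ref{s2} constructs the profile and Section \ref{s3} the barrier. Theorems \ref{two} and \ref{univ} are proved in Section \ref{s4}, and Theorems \ref{conv} and \ref{main} in Section \ref{s5}. Formula \eqref{sign} is proved in the Appendix.

\section{The transition profile}\label{s2}

A \emph{balanced pair} is a pair of monomials
\[
A(s,t)=c_1s^{a_1}t^{a_2},\qquad B(s,t)=c_2s^{b_1}t^{b_2},\qquad c_1,c_2>0,
\]
whose exponents satisfy \eqref{exp} and are balanced. We write $m=a_1+a_2>1$ for their common degree. Convergence of pairs means convergence of the six parameters.

A \emph{profile} of $(A,B)$ is a positive solution of $U''=A(U,V)$, $V''=B(U,V)$ in $\R$, with $U(-\infty)=V(+\infty)=0$ and with finite \emph{slopes} $U'(+\infty)$ and $-V'(-\infty)$. By convexity, $U'>0>V'$. The \emph{ratio} of the profile is the first slope divided by the second. We will use three transformations.
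\begin{enumerate}
\item[(a)] The pair $\lambda(U,V)(\lambda^{(m-1)/2}t+t_0)$ is again a profile. So both slopes can be multiplied by any common factor.
\item[(b)] If $\lambda^\sigma=c/c'$ and $\omega^2=c'\lambda^{b_1}$, then $(\lambda U(\omega t),V(\omega t))$ is a profile of $(cA,c'B)$. The ratio is multiplied by $(c/c')^{1/\sigma}$.
\item[(c)] The pair $(V(-t),U(-t))$ is a profile of the balanced pair $(B(t,s),A(t,s))$, with the reciprocal ratio.
\end{enumerate}

We begin with an estimate of Keller--Osserman type.

\begin{lm}\label{KO}
Let $b\ge1$, $q,K>0$ and $L\ge0$. If $0\le z\le M$ and $\Delta z\ge Kz^b-Lz$ in $B_r(x_0)$, then
\[
Kz(x_0)^{b-1+q}\le C(r^{-2}+L)M^q,
\]
where $C$ depends only on the dimension and on a positive lower bound for $b-1+q$. In dimension one, if $z$ is nonincreasing, the hypotheses are only needed on $(x_0-r,x_0]$.
\end{lm}

\begin{proof}
Let $\zeta=1-|x-x_0|^2/r^2$ and $k=2/(b-1+q)$, and assume $z(x_0)>0$. At a maximum point $y$ of $z\zeta^k$, a multiple of $\zeta^{-k}$ touches $z$ from above. Since $\Delta\zeta^{-k}\le Cr^{-2}\zeta^{-k-2}$, we get $Kz^{b-1}\zeta^2\le Cr^{-2}+L$ at $y$. Hence
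\[
Kz(x_0)^{b-1+q}\le K(z\zeta^k)(y)^{b-1+q}\le(Cr^{-2}+L)z(y)^q .
\]
In the one-sided case, a maximum at the endpoint $x_0$ forces $z'(x_0)=0$, so the second derivative test still applies.
\end{proof}

Let $(A,B)$ be balanced. Suppose that $\Delta v\ge\Lambda B(u,v)-Lv$, $u\ge\mu>0$ and $0\le v\le M$ in $B_r(x_0)$. Since $b_2-1+\sigma=a_2$, the choices $q=\sigma$ and $q=b_1+2$ give, at $x_0$,
\begin{align}
\Lambda A(u,v)&\le C(r^{-2}+L)\,u^{a_1}\mu^{-b_1}M^\sigma,\label{tail}\\
\Lambda v^{m+1}&\le C(r^{-2}+L)\,\mu^{-b_1}M^{b_1+2}.\label{small}
\end{align}
The constants are uniform on compact sets of balanced pairs.

\begin{prop}
Every balanced pair has a profile.
\end{prop}

\begin{proof}
By (b) we may take $c_1=c_2=1$. For $(\xi,\eta)\in Q=[0,R]^2$, solve the equations with
\[
U(0)=V(0)=1,\qquad U'(0)=\xi,\qquad V'(0)=-\eta .
\]
We claim that $U'$ is bounded on any interval $[0,T)$ on which $V>0\ge V'$. While $U\le2$ we have $U''\le2^{a_1}$, which bounds $U'$. If $U(t)\ge2$, put $r=U(t)/(2U'(t))$. By convexity, $r\le t$ and $U\ge U(t)/2$ on $[t-r,t]$. The one-sided form of \eqref{tail} gives
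\[
U''\le CU^{-1-\sigma}(U')^2 .
\]
Thus $\log U'+CU^{-\sigma}/\sigma$ is nonincreasing once $U\geq2$, and the claim follows.

Consequently exactly one of three things happens for $t>0$:
\begin{itemize}
\item $V'$ becomes positive while $V>0$;
\item $V$ decreases to zero in finite time;
\item the solution is global and $V>0\ge V'$.
\end{itemize}
Let $P$ and $Z$ be the subsets of $Q$ corresponding to the first two cases. The set $P$ is relatively open and contains the side $\eta=0$. In the second case $V$ reaches zero with nonzero derivative, because $V''/V$ is bounded. So $Z$ is relatively open as well.

For large $R$, the set $Z$ contains the side $\eta=R$. Indeed, on $[0,2/R]$ we then have $U\le4$ and $V'<-R/2$ as long as $V>0$.

The function $\dist(\cdot,Q\setminus Z)-\dist(\cdot,Q\setminus P)$ is therefore negative for $\eta=0$ and positive for $\eta=R$. It vanishes only in the third case. The same construction for $t<0$, with $U$ and $V$ exchanged, gives a second function, with opposite signs on $\xi=0$ and $\xi=R$. By the Poincar\'e--Miranda theorem the two functions have a common zero.

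The corresponding solution is global and positive, with finite slopes. For $t>0$ the function $V$ is nonincreasing and $V''\ge V^{b_2}$, so $V(+\infty)=0$. Likewise $U(-\infty)=0$.
\end{proof}

\section{The sliding procedure}\label{s3}

Our arguments use only differential inequalities. For $j=1,\dots,J$, let $(A_{j,n},B_{j,n})$ be balanced pairs converging to a balanced pair $(A_j,B_j)$, and let $\Lambda_{j,n}\to+\infty$. Their parameters are denoted by $m_{j,n}$, $\sigma_{j,n}$, $\sigma_j$. Let $u_n,v_{j,n}\in C^2(\Omega)$ be nonnegative and locally uniformly bounded, with
\begin{equation}\label{S}
\begin{aligned}
-Lu_n\le\Delta u_n&\le Lu_n+\sum_{j=1}^J\Lambda_{j,n}A_{j,n}(u_n,v_{j,n}),\\
\Delta v_{j,n}&\ge-Lv_{j,n}+\Lambda_{j,n}B_{j,n}(u_n,v_{j,n}).
\end{aligned}
\end{equation}
Since no compactness is known yet, we use the half-relaxed limits \cite{CIL}
\[
\underline u(x)=\liminf_{n\to\infty,\ y\to x}u_n(y),\qquad
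\overline v_j(x)=\limsup_{n\to\infty,\ y\to x}v_{j,n}(y),
\]
and we define $\overline u$ in the same way as $\overline v_j$.

\begin{prop}\label{key}
Assume \eqref{S}, and let $\underline u(x_0)=0$. Suppose there are $\alpha,\beta\ge0$, a unit vector $e$ and radii $r_k\to0$ such that, uniformly for $|x|\le4$,
\begin{align*}
r_k^{-1}\underline u(x_0+r_kx)&\ge\alpha(x\cdot e)^+-o(1),\\
r_k^{-1}\overline v_1(x_0+r_kx)&\le\beta(x\cdot e)^-+o(1),\\
r_k^{-1}\overline v_j(x_0+r_kx)&\le o(1)\qquad(j\ge2).
\end{align*}
Then $\alpha\le\kappa\beta$, where $\kappa$ is the ratio of any profile of $(A_1,B_1)$.
\end{prop}

\begin{proof}
Suppose that $\alpha>\kappa\beta$, and take $e=e_1$.

\medskip\noindent\emph{Step 1: rescaling.}
For fixed $k$ and all large $n$, the three inequalities hold for $u_n,v_{j,n}$, with an additional error $1/k$. Choose such an $n=n_k\ge k$ and a point $y_k$ with
\[
|y_k-x_0|+u_n(y_k)\le r_k/k,\qquad r_k^{m_{j,n}+1}\Lambda_{j,n}\ge k\quad\text{for all }j.
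\]
Replace each function $z$ by $z(y_k+r_kx)/r_k$ and relabel. Then \eqref{S} holds in $B_3$ with $L=L_n\to0$ and new parameters $\Lambda_{j,n}\to+\infty$. Also $u_n(0)\to0$ and, uniformly in $B_3$,
\begin{equation}\label{flat}
u_n\ge\alpha x_1^+-o(1),\qquad v_{1,n}\le\beta x_1^-+o(1),\qquad v_{j,n}\le o(1)\quad(j\ge2).
\end{equation}
No upper bound on the rescaled $u_n$ will be used.

\medskip\noindent\emph{Step 2: functions of one variable.}
Fix $\gamma\in(1,2)$ with $\gamma^{6/\sigma_1}\kappa\beta<\alpha$. By (a) and (b), the pair $(\gamma^3A_1,\gamma^{-3}B_1)$ has a profile $(U,V)$ with $U'(+\infty)<\alpha$ and $-V'(-\infty)>\beta$. Pick $T_1$ with $\beta':=-V'(T_1)>\beta$. Move the origin so far to the left of $T_1$ that $T_1>0$ and the function $g_1:=U-U(0)$ satisfies
\[
B_1(U,V)\le\gamma B_1(g_1,V)\quad\text{on }[T_1,\infty).
\]
Put $c_0=U'(0)>0$, and $g_j(t)=c_0t$ for $j\ge2$.

Fix $0<\sigma_0<\min_j\sigma_j$. Let $\psi\in C^1(\R)$ vanish for $t\le0$ and satisfy $\psi''=(1+t)^{-1-\sigma_0}$ for $t>0$. Then $0\le\psi\le t^+/\sigma_0$. Fix $\delta>0$ so small that
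\[
\alpha':=U'(+\infty)+\frac{J\delta}{\sigma_0}<\alpha,\qquad
A_1(\lambda,1)<\gamma A_1(1,1),\quad\text{where }\lambda:=1+\frac{J\delta}{c_0\sigma_0}.
\]

Let $\eta>0$ be small; it will be fixed in Step 5, independently of $n$. Let $h_1=V+\eta$ on $[T_1,\infty)$, continued to the left by its tangent line. Thus $h_1\le V+\eta$ everywhere.

For $j\ge2$ let $h_j(t)=\eta H(t/T_j)$. Here $H\in C^2(\R)$ is convex, $H=\frac52-t$ for $t\le1$, and $H=1$ for $t\ge2$. We choose $T_j=T_j(\eta)$ so large that $\gamma\eta T_j^{-2}\max H''<B_j(c_0T_j,\eta)$.

Every $h_j$ is nonincreasing, is at least $\eta$, and is affine with negative slope on $(-\infty,T_j]$. On $[T_j,\infty)$ we have $\gamma h_j''<B_j(g_j,h_j)$. Moreover $h_j''\to0$ at $+\infty$; for $j=1$ this is Lemma \ref{KO} with $q=1$. Since $B_{j,n}(g_j,h_j)\ge B_{j,n}(g_j(T_j),\eta)$ on this half-line, there is $c>0$ such that, for large $n$,
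\begin{equation}\label{h}
\gamma h_j''+c\le B_{j,n}(g_j,h_j)\quad\text{on }[T_j,\infty).
\end{equation}

\medskip\noindent\emph{Step 3: sliding.}
Let
\[
\phi(x)=x_1+\theta(2Nx_1^2-|x|^2),\qquad\text{so that }\Delta\phi=2N\theta .
\]
We fix $\theta>0$ so small that $\gamma^{-1}\le|\nabla\phi|^2\le\gamma$ in $B_2$, $(1+4N\theta)\alpha'<\alpha$ and $(1-4N\theta)\beta'>\beta$. For a parameter $\xi\le\theta/2$ put
\[
\rho=\phi+\xi,\qquad \eps_j=\Lambda_{j,n}^{-1/(m_{j,n}+1)},\qquad t_j=\rho/\eps_j ,
\]
and define
\[
\mathcal U=\eps_1g_1(t_1)+\delta\sum_{j=1}^J\eps_j\psi(t_j),\qquad \mathcal V_j=\eps_jh_j(t_j).
\]
By homogeneity, $\Lambda_{j,n}A_{j,n}(\eps_js,\eps_jt)=\eps_j^{-1}A_{j,n}(s,t)$, and the same holds for $B_{j,n}$.

Where $\rho<0$ we have $\mathcal U<0$. Where $\rho\ge0$ we have, for all $j$,
\begin{equation}\label{Ubd}
c_0\rho\le\eps_jg_j(t_j)\le\mathcal U\le\min\{\alpha'\rho,\ \lambda\eps_1U(t_1)\}.
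\end{equation}
Also $\mathcal V_1\ge\beta'\rho^-$, and $\mathcal V_j\ge(\eta/T_j)\rho^-$ for $j\ge2$.

We claim that, for large $n$ and all $\xi\le\theta/2$,
\begin{equation}\label{order}
\mathcal U<u_n,\qquad v_{j,n}<\mathcal V_j\quad(j=1,\dots,J)
\end{equation}
on the shell $1\le|x|\le2$. There $\rho\le x_1+4N\theta|x_1|-\theta/2$.
\begin{itemize}
\item If $\rho\ge0$, then $x_1>0$ and $\mathcal U\le\alpha x_1-\alpha'\theta/2<u_n$. If $\rho<0$, then $\mathcal U<0\le u_n$.
\item If $x_1\le\theta/8$, then $-\rho\ge(1-4N\theta)x_1^-+\theta/4$. So $v_{j,n}<\mathcal V_j$ by \eqref{flat}.
\item If $x_1\ge\theta/8$, then in $B_{\theta/16}(x)$ the function $u_n$ is bounded below by a positive constant, and $v_{j,n}=o(1)$. By \eqref{small}, $v_{j,n}(x)=o(\eps_j)$, whereas $\mathcal V_j\ge\eta\eps_j$.
\end{itemize}
This proves the claim.

Fix a large $n$. For very negative $\xi$, \eqref{order} holds in all of $\overline B_2$. It fails at the origin for $\xi=\theta/2$, since then $\mathcal U(0)\ge c_0\theta/2$. At the first value of $\xi$ where it fails, the weak inequalities hold in $\overline B_2$, and one of them is an equality at some $y\in B_1$. In the next two steps, all functions are evaluated at $y$ unless stated otherwise.

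\medskip\noindent\emph{Step 4: contact between $v_{j,n}$ and $\mathcal V_j$.}
In this case
\[
\Delta v_{j,n}\le\gamma\eps_j^{-1}h_j''(t_j)+2N\theta h_j'(t_j).
\]
If $j=1$ and $t_1=T_1$, this is obtained by using $V+\eta$ in place of $h_1$. By \eqref{flat}, $L_nv_{j,n}=o(1)$. If $t_j<T_j$, the right-hand side is a negative constant independent of $n$, which contradicts \eqref{S}. If $t_j\ge T_j$, then \eqref{S}, \eqref{Ubd} and \eqref{h} give
\[
\Delta v_{j,n}\ge\eps_j^{-1}B_{j,n}(g_j,h_j)-o(1)\ge\eps_j^{-1}(\gamma h_j''+c)-o(1),
\]
again a contradiction.

\medskip\noindent\emph{Step 5: contact between $u_n$ and $\mathcal U$.}
Here $\rho\ge0$. If $\rho=0$, then $u_n$ has a minimum at $y$ while $\nabla u_n=\nabla\mathcal U\ne0$, which is impossible. So $0<\rho\le2$, $L_nu_n=o(1)$, and
\[
\Delta u_n\ge\Delta\mathcal U\ge2N\theta c_0+\frac{U''(t_1)}{\gamma\eps_1}+\sum_j\frac{\delta\,\psi''(t_j)}{\gamma\eps_j}.
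\]
Put $I_j=\eps_j\Lambda_{j,n}A_{j,n}(u_n,v_{j,n})$. We contradict \eqref{S} once we show that
\begin{equation}\label{goal}
\gamma I_1\le U''(t_1)+\delta\psi''(t_1),\qquad \gamma I_j\le\delta\psi''(t_j)\quad(j\ge2).
\end{equation}

In $B_{\rho/4}(y)\subset B_2$ we have $\phi+\xi\ge\rho/2$. Hence $u_n\ge c_0\rho/2$ and $v_{j,n}\le\eps_jh_j(t_j/2)$ in this ball. As $u_n(y)\le\alpha\rho$, estimate \eqref{tail} yields
\[
I_j\le C\,t_j^{-1-\sigma_{j,n}}h_j(t_j/2)^{\sigma_{j,n}},
\]
with $C$ independent of $n$ and $\eta$. Therefore
\begin{equation}\label{far}
I_j\le C_*\,h_j(t_j/2)^{\sigma_0}\,\psi''(t_j)\qquad\text{if }t_j\ge1\text{ and }h_j(t_j/2)\le1,
\end{equation}
where $C_*$ is also independent of $n$ and $\eta$.

Fix $T\ge1$ such that $2V(T/2)\le1$ and $\gamma C_*(2V(T/2))^{\sigma_0}\le\delta$. Take $\eta\le V(T/2)/2$. Then \eqref{far} gives \eqref{goal} for $j=1$ when $t_1\ge T$. It also gives \eqref{goal} for $j\ge2$ when $t_j\ge1$, because $h_j\le3\eta$ on $[0,\infty)$.

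If $j\ge2$ and $t_j\le1$, then $I_j\le A_{j,n}(\alpha,3\eta)$, which is as small as required when $\eta$ is small. Finally, on the compact interval $0\le t_1\le T$, for small $\eta$ and large $n$, \eqref{Ubd} gives
\[
I_1\le A_{1,n}(\lambda U,V+\eta)\le\gamma^2A_1(U,V)=\gamma^{-1}U''(t_1).
\]
This fixes $\eta$ and proves \eqref{goal}.
\end{proof}

\begin{cor}\label{cont}
All profiles of a balanced pair have the same ratio $\kappa(A,B)$, and this ratio depends continuously on the pair.
\end{cor}

\begin{proof}
Let $(A_n,B_n)\to(A,B)$, and let $\kappa$ be the ratio of some profile of $(A,B)$. Let $(U_n,V_n)$ be any profile of $(A_n,B_n)$, with slopes $\alpha_n,\beta_n$. By (a), we may assume that $\alpha_n+\beta_n=1$, and along a subsequence $(\alpha_n,\beta_n)\to(\alpha,\beta)$.

If $\eps_n\to0$ fast enough, then $\eps_n(U_n,V_n)(x_1/\eps_n)\to(\alpha x_1^+,\beta x_1^-)$ locally uniformly. These functions satisfy \eqref{S} with $\Lambda_{1,n}=\eps_n^{-m_n-1}$. Proposition \ref{key} gives $\alpha\le\kappa\beta$. Exchanging the components and using (c) gives the reverse inequality. Hence $\alpha_n/\beta_n\to\kappa$, which proves both assertions.
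\end{proof}

\section{The limit problem}\label{s4}

\subsection{Compactness}
Assume \eqref{S}. The functions $u_n,v_{j,n}$ are locally bounded and their Laplacians are locally bounded below, so they are bounded in $H^1_{loc}$. We pass to a subsequence along which they converge to $u,v_j$ in $L^1_{loc}$ and a.e. Testing the second line of \eqref{S} with a cut-off function gives $uv_j=0$ a.e.

By the mean value inequality, $\overline u(x)\le|B_r|^{-1}\int_{B_r(x)}u+Cr^2$, and the same holds for $v_j$. Now $u+v_j\le\max\{\overline u,\overline v_j\}$ a.e., and the right-hand side is upper semicontinuous. Letting $r\to0$, we get $\overline u+\overline v_j\le\max\{\overline u,\overline v_j\}$ everywhere. Thus
\begin{equation}\label{disj}
\overline u\,\overline v_j\equiv0 .
\end{equation}

In the open set $D=\{\underline u>0\}$ we therefore have $\overline v_j=0$, and \eqref{tail} gives
\begin{equation}\label{off}
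\Lambda_{j,n}A_{j,n}(u_n,v_{j,n})\to0\quad\text{locally uniformly in }D.
\end{equation}
So $u_n\to\underline u$ in $C^1_{loc}(D)$, and $|\Delta\underline u|\le L\underline u$ in $D$. By Hopf's barrier, for each ball $B\subset D$ there is $\alpha>0$ such that
\begin{equation}\label{hopf}
\underline u\ge\alpha\dist(\cdot,\R^N\setminus B).
\end{equation}

\begin{lm}\label{pos}
If $\Omega$ is connected, $\overline v_j\equiv0$ for all $j$, and $D\ne\emptyset$, then $D=\Omega$.
\end{lm}

\begin{proof}
Otherwise some ball $B\subset D$ has a boundary point $x_0\in\Omega\setminus D$. By \eqref{hopf}, Proposition \ref{key} applies at $x_0$ with $\alpha>0$ and $\beta=0$. This is a contradiction.
\end{proof}

\begin{prop}\label{equi}
Under \eqref{S}, a subsequence of $(u_n)$ converges locally uniformly.
\end{prop}

\begin{proof}
Suppose the subsequence chosen above is not equicontinuous. Along a further subsequence, there are $\delta>0$ and points $x_n,y_n\to x_0\in\Omega$ with $u_n(x_n)\ge u_n(y_n)+2\delta$. Then $\overline u(x_0)>0$, so $\overline v_j(x_0)=0$ by \eqref{disj}.

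Let $r_n\le|x_n-y_n|$ be the largest radius such that $u_n\ge u_n(x_n)-\delta$ in $B_{r_n}(x_n)$. Set
\[
\tilde u_n(x)=u_n(x_n+r_nx),\qquad \tilde v_{j,n}(x)=v_{j,n}(x_n+r_nx).
\]
These functions are uniformly bounded on balls exhausting $\R^N$, and $\tilde v_{j,n}\to0$ locally uniformly. Moreover $\tilde u_n\ge\delta$ in $B_1$, and the oscillation of $\tilde u_n$ on $\overline B_1$ is at least $\delta$.

They satisfy the inequalities \eqref{S} with parameters $r_n^2L$ and $r_n^2\Lambda_{j,n}$. We may assume that each sequence $r_n^2\Lambda_{j,n}$ either is bounded or diverges. In the bounded case the corresponding interaction term is $o(1)\tilde u_n$, by \eqref{exp}, and we absorb it in the linear term. If some indices remain, Lemma \ref{pos} and \eqref{off} show that their interaction terms also tend to zero locally uniformly in $\R^N$.

In all cases $\Delta\tilde u_n\to0$ locally uniformly. A subsequence then converges locally uniformly to a bounded, nonconstant harmonic function on $\R^N$, which is impossible.
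\end{proof}

\subsection{The balanced case}

\begin{proof}[Proof of Theorem \ref{univ}]
For later use, we allow the exponents to depend on $n$ and converge to admissible ones. We also allow $f_i=f_{i,n}$ to converge locally uniformly, with a uniform constant $L$.

Locally, each component satisfies \eqref{S}, with the other components in the role of the $v_{j,n}$. By (b), the ratios of the limit pairs are the $\kappa_{ij}$. Proposition \ref{equi} gives local uniform convergence along a subsequence. The Laplacians are locally bounded below, hence bounded in $L^1_{loc}$, so the convergence also holds in $H^1_{loc}$. The limit satisfies $u_iu_j=0$ and $-\Delta u_i\le f_i$. By \eqref{off}, equality holds in $\{u_i>0\}$.

It remains to prove the second inequality in \eqref{classS}, say for $i=1$. Fix $\delta>0$ and set
\[
w=\frac{u_1}{1+\delta}-\sum_{j\ge2}\kappa_{1j}u_j,\qquad F=\frac{f_1(x,u)}{1+\delta}-\sum_{j\ge2}\kappa_{1j}f_j(x,u).
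\]
Then $F$ is continuous, $-\Delta w=F$ in $\{w\ne0\}$, and $F=0$ on $\{w=0\}$. We will show that $-\Delta w\ge F$ in the viscosity sense. This is equivalent to the inequality in distributions \cite{I}, and we conclude by letting $\delta\to0$.

\medskip\noindent\emph{Test functions with nonzero gradient.}
We claim that no $\varphi\in C^2$ with $\nabla\varphi(y)\ne0$ touches $w$ from below at a zero $y$ of $w$. Suppose one does, with $y=0$ and $\nabla\varphi(0)=\ell e_1$, $\ell>0$. Near $0$ we have
\begin{equation}\label{touch}
u_1\ge(1+\delta)\varphi^+,\qquad \kappa_{1j}u_j\le\varphi^-\quad(j\ge2).
\end{equation}
For $j\ge2$, the functions $u_j(rx)/r$ are locally bounded as $r\to0$, with Laplacians at least $-o(1)$. Along some $r_k\to0$ they converge in $L^1_{loc}(\R^N)$ to subharmonic functions $z_j$. These satisfy $0\le z_j\le Cx_1^-$, and $z_iz_j=0$ a.e.\ for $i\ne j$.

At most one $z_j$ is nontrivial. To see this, define
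\[
\zeta_j(\xi,x')=z_j(-|\xi|,x')/|\xi|,\qquad(\xi,x')\in\R^3\times\R^{N-1}.
\]
This function is bounded, and it is subharmonic for $\xi\ne0$. The set $\{\xi=0\}$ has codimension three and is removable, so $\zeta_j$ is subharmonic in $\R^{N+2}$. Since $\zeta_i\zeta_j=0$ a.e., the mean value inequality on large balls gives
\[
\|\zeta_i\|_\infty+\|\zeta_j\|_\infty\le\liminf_{R\to\infty}\frac1{|B_R|}\int_{B_R}(\zeta_i+\zeta_j)\le\max\{\|\zeta_i\|_\infty,\|\zeta_j\|_\infty\}.
\]
So one of the two vanishes.

After relabelling, $z_j=0$ for $j\ge3$. For these $j$, the mean value inequality gives $u_j(r_kx)/r_k\to0$ locally uniformly. By \eqref{touch}, Proposition \ref{key} applies with $\alpha=(1+\delta)\ell$ and $\beta=\ell/\kappa_{12}$. It yields $1+\delta\le1$, and the claim is proved.

\medskip\noindent\emph{Test functions with zero gradient.}
We use a device from \cite{IS}. Suppose $\varphi$ touches $w$ from below at a zero $y=0$, with $\nabla\varphi(0)=0$ and $\Delta\varphi(0)>0$. After a rotation, there is a quadratic form $Q=\sum\mu_ix_i^2$ with $\mu_1>0$, $\Delta Q>0$ and $w-Q\ge c|x|^2$ near $0$.

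For small $\eps>0$, the function $w-Q-\eps|x_1|$ has a local minimum at a point $y_\eps\to0$. Suppose the first coordinate of $y_\eps$ is nonnegative; the other case is symmetric. Up to a constant, $Q+\eps x_1$ touches $w$ from below at $y_\eps$, and its gradient there is nonzero. By the claim, $w(y_\eps)\ne0$. Hence $-\Delta Q\ge F(y_\eps)\to0$, a contradiction.
\end{proof}

For $d=2$, the inequalities \eqref{classS} for $i=1$ and $i=2$ combine into an equation for $u_1-\kappa_{12}u_2$. This proves Theorem \ref{two}(i), except for \eqref{sign}.

\subsection{The unbalanced case}

\begin{proof}[Proof of Theorem \ref{two}\textup{(ii)}]
Assume that $u\not\equiv0$ and $v\not\equiv0$.

Suppose first that $\sigma\le0$, so that $a_1>1$. Put $y_n=\min\{1,\Lambda_n^{1/(a_1-1)}u_n\}$. Where $y_n<1$, the first equation gives $\Delta y_n\le(1+v_n^{a_2})y_n$. By Kato's inequality this holds weakly in all of $\Omega$. Since $y_n\to1$ a.e.\ on $\{u>0\}$, the weak Harnack inequality gives $y_n\ge c_K>0$ on each compact set $K$, for large $n$. The second equation now yields
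\begin{equation}\label{weak}
-\Delta v_n+v_n\le v_n^p-c_K^{b_1}\Lambda_n^{-\sigma/(a_1-1)}v_n^{b_2}\quad\text{in }K.
\end{equation}
If $\sigma<0$, this forces $v\equiv0$. Hence $\sigma\ge0$, and by symmetry $\tau\ge0$.

It remains to exclude $\tau>\sigma\ge0$, the case $\sigma>\tau\geq0$ being symmetric. Choose $q\in(\sigma,\tau)$. The pair
\[
A(s,t)=s^{a_1}t^{a_2-(\tau-q)},\qquad B(s,t)=s^{b_1+(q-\sigma)}t^{b_2}
\]
is balanced, with $q$ in place of $\sigma$. On any open set where $u_n,v_n\le M$, the inequalities \eqref{S} hold with $J=1$ and the pair $(M^{\tau-q}A,M^{\sigma-q}B)$. By (b), its ratio is $M^{(\tau-\sigma)/q}\kappa(A,B)$.

By Proposition \ref{equi}, we may assume that $u_n\to u$ locally uniformly. Since $uv=0$ a.e., the function $u$ vanishes somewhere. So there is a ball $B_r(z)\subset\{u>0\}$ with $\overline B_{2r}(z)\subset\Omega$ and a point $x_0\in\partial B_r(z)$ with $u(x_0)=0$. The bound \eqref{hopf} holds for this ball.

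By \eqref{disj}, $v_n\to0$ locally uniformly in $B_r(z)$. Also $v_n\le C$ and $\Delta v_n\ge-C$ in $B_{2r}(z)$. Comparing in the annuli $r'<|x-z|<2r$ and letting $r'\uparrow r$, we find
\[
\overline v\le C\big(r^{-N}-|x-z|^{-N}\big)^+\quad\text{in }B_{2r}(z).
\]
The hypotheses of Proposition \ref{key} therefore hold at $x_0$, with some $\alpha>0$ and $\beta<\infty$. Since $u(x_0)=\overline v(x_0)=0$, we can take $M$ arbitrarily small by restricting to a neighbourhood of $x_0$ and to large $n$. Thus $\alpha\le M^{(\tau-\sigma)/q}\kappa(A,B)\beta$ for every $M>0$, a contradiction.
\end{proof}

\section{Existence, and proof of Theorem \ref{main} completed}\label{s5}

\subsection{The degree argument}
We first prove Theorem \ref{conv} when $W$ is $G$-nondegenerate. Let $f(w)$ be the right-hand side of \eqref{lim}, and let $\mathcal K=(-\Delta+1)^{-1}$. Let $E$ be the space of continuous $G$-invariant functions with
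\[
\|z\|=\sup_{\R^N}e^{|x|/2}|z(x)|<\infty .
\]
By standard decay estimates, $W\in E$. If $|g|\le e^{-\nu|x|}$ with $\frac12<\nu<1$, then $|\mathcal Kg|+|\nabla\mathcal Kg|\le Ce^{-\nu|x|}$. All the nonlinearities below are superlinear at the origin, so the maps we consider are compact on $E$ or $E^2$.

The map $w\mapsto\mathcal Kf(w)$ is $C^1$ on $E$, and $W$ is a nondegenerate fixed point. Fix $\delta>0$ such that $W$ is the only fixed point with $\|w-W\|\le\delta$. Its Leray--Schauder index is $\pm1$.

For $\theta\in[0,1]$ let
\[
(a_1^\theta,a_2^\theta,b_1^\theta,b_2^\theta)=(1-\theta)(a_1,a_2,b_1,b_2)+\theta(1,1,1,1).
\]
These exponents are balanced. Their ratio $\kappa_\theta$ is continuous in $\theta$ by Corollary \ref{cont}. At $\theta=1$ the difference $U-V$ is affine, so $\kappa_1=1$. Put
\[
A_\theta(s,t)=s^{a_1^\theta}(t/\kappa_\theta)^{a_2^\theta},\qquad B_\theta(s,t)=\kappa_\theta\, s^{b_1^\theta}(t/\kappa_\theta)^{b_2^\theta}.
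\]
By (b), $\kappa(A_\theta,B_\theta)=1$ for all $\theta$. Define $T_\theta:E^2\to E^2$ by
\[
T_\theta(u,v)=\begin{pmatrix}
\mathcal K\big[((u-\theta v)^+)^p-\Lambda A_\theta(u^+,v^+)\big]\\[3pt]
\mathcal K\big[\kappa^{1-p}((v-\theta u)^+)^p-\Lambda B_\theta(u^+,v^+)\big]
\end{pmatrix}.
\]
Fixed points are of class $C^2$, and they are nonnegative by the maximum principle. If $(u,v)$ is a fixed point of $T_0$, then $(u,v/\kappa)$ solves \eqref{sys}. Let
\[
\mathcal O=\{(u,v):\ \|u-v-W\|<\delta,\ \|v\|<R\},\qquad R>\|W\|+\big\|\mathcal K[\kappa^{1-p}(W^-)^p]\big\| .
\]

Suppose $(u_n,v_n)\in\overline{\mathcal O}$ are fixed points with parameters $\theta_n$ and $\Lambda_n\to+\infty$. We apply Theorem \ref{univ}, in the form proved above. Along a subsequence, $(u_n,v_n)\to(w^+,w^-)$ locally uniformly and in $H^1_{loc}$, where $w$ solves \eqref{lim}. Here we used that $(u-\theta v)^+=u$ and $(v-\theta u)^+=v$ for segregated pairs.

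Since $u_n\le\mathcal K[u_n^p]$ and $v_n\le\mathcal K[\kappa^{1-p}v_n^p]$, both components are bounded by $Ce^{-\nu|x|}$ for some $\nu>\frac12$. So the convergence holds in $E^2$. By Caccioppoli's inequality outside large balls, it also holds in $H^1(\R^N)$. As $\|w-W\|\le\delta$, we get $w=W$. Thus
\begin{equation}\label{cv}
(u_n,v_n)\to(W^+,W^-)\in\mathcal O .
\end{equation}
In particular, for large $\Lambda$ no $T_\theta$ has a fixed point on $\partial\mathcal O$, and $\deg(I-T_\theta,\mathcal O,0)$ does not depend on $\theta$.

At $\theta=1$, in the variables $w=u-v$ and $v$, the map becomes $(\mathcal Kf(w),S(w,v))$, where
\[
S(w,v)=\mathcal K\big[\kappa^{1-p}(w^-)^p-\Lambda(w+v)^+v^+\big].
\]
Replace $S$ by $\mu S$, with $\mu\in[0,1]$. Any fixed point in $\overline{\mathcal O}$ has $w=W$ and $0\le v\le\mathcal K[\kappa^{1-p}(W^-)^p]$, so it lies in $\mathcal O$. At $\mu=0$ the degree equals the index of $W$, which is $\pm1$.

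Hence $T_0$ has a fixed point in $\mathcal O$ for every large $\Lambda$, and \eqref{cv} gives the convergence. Both components are nontrivial for large $\Lambda$, and so they are positive by the strong maximum principle.

\subsection{The variational case without symmetry}
Now let $\sigma=2$, let $W$ be nondegenerate, and take $G$ trivial. Choose a basis $Z_i=X_i\cdot\nabla W$, $i=1,\dots,l$, of $\mathcal Z_W$, and a nonzero $\chi\in C_c^\infty(\{W>0\})$ with $\chi\ge0$. By unique continuation, the matrix $M_{ij}=\int\chi WZ_iZ_j$ is positive definite.

Introduce an unknown $c\in\R^l$ with $|c|<\delta$. Add the term $\sum_ic_i\chi Z_i(u-\theta v)^+$ to the first nonlinearity of $T_\theta$, and impose the $l$ equations $\int\chi WZ_i(u-v-W)=0$. The limit problem becomes
\[
-\Delta w+w=f(w)+\sum_ic_i\chi Z_iw^+,\qquad\int\chi WZ_i(w-W)=0 .
\]
Its linearization at $(W,0)$ is injective. Indeed, testing the linearized equation with the $Z_j$ gives $Mc=0$, and then the constraints eliminate $\mathcal Z_W$. So $(W,0)$ is an isolated solution of index $\pm1$.

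The preceding argument now applies in $E^2\times\R^l$, with two small changes. One proves $v\ge0$ before $u\ge0$, and the bound on $u_n$ becomes $u_n\le\mathcal K[u_n^p+C\chi]$. We obtain positive solutions $(u,v)$ of \eqref{sys}, with the additional term $\sum_ic_i\chi Z_iu$ in the first equation, converging to $(W^+,W^-/\kappa)$.

Multiply the first equation by $b_1X_j\cdot\nabla u$ and the second by $a_2X_j\cdot\nabla v$. Add them and integrate. Since $\sigma=\tau=2$, the coupling terms combine into $\Lambda X_j\cdot\nabla(u^{b_1}v^{a_2})$. All autonomous terms are divergences of exponentially decaying fields. Hence
\[
\sum_ic_i\int\chi Z_i\,u\,X_j\cdot\nabla u=0,\qquad j=1,\dots,l .
\]
The matrix of this linear system tends to $M$, so $c=0$ for large $\Lambda$. This completes the proof of Theorem \ref{conv}. \qed

\subsection{Proof of Theorem \ref{main}}
Two pairs of numbers coincide up to order exactly when they have the same sum and the same product. By \eqref{sign}, condition \eqref{star} therefore says that the exponents are balanced and $\kappa=1$. Part (ii) now follows from Theorem \ref{conv}.

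For part (i), Theorem \ref{two}(ii) gives $\sigma=\tau\ge0$. If $\sigma=0$, passing to the limit in \eqref{weak} makes $W^-$ a strict subsolution of \eqref{nls} in $\{W<0\}$, which is false. So the exponents are balanced.

By Theorem \ref{two}(i), the function $w=W^+-\kappa W^-$ solves \eqref{lim}. Hence $(1-\kappa)W^-=w-W$ is of class $C^1$. By Hopf's lemma, $W$ has a zero with nonzero gradient, and $W^-$ is not differentiable there. Thus $\kappa=1$. \qed

\appendix
\section{Proof of (\ref{sign})}

Take $c_1=c_2=1$ and a profile with $U(0)=V(0)$. Put
\[
\nu=\tfrac12(a_2-b_1)=\tfrac12(b_2-a_1),\qquad\text{so that}\qquad b_1b_2-a_1a_2=2\nu(\sigma-1).
\]
The reflected profile $(\tilde U,\tilde V)(t)=(V,U)(-t)$ corresponds to the exponents $(b_2,b_1,a_2,a_1)$. These have the same $m$ and $\sigma$, while $\nu$ and $\kappa$ become $-\nu$ and $1/\kappa$. If $\nu=0$ the exponents are unchanged, so $\kappa=1$ by Corollary \ref{cont}. We may therefore assume that $\nu>0$.

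The function $\theta=\log(U/V)$ increases from $-\infty$ to $+\infty$. We use it as independent variable and denote $d/d\theta$ by a dot. Set
\[
\omega=\theta'=\frac{U'}U-\frac{V'}V,\qquad s=\frac{U'}{\omega U}\in(0,1),\qquad k=\frac{U^{b_1-\sigma/2}V^{a_2-\sigma/2}}{\omega^2}.
\]
Then $U''/U=k\omega^2e^{-\sigma\theta/2}$ and $V''/V=k\omega^2e^{\sigma\theta/2}$. It follows that
\[
(\log U)^{\textstyle\cdot}=s,\qquad(\log V)^{\textstyle\cdot}=s-1,\qquad \dot\omega/\omega=1-2s-2k\sinh(\sigma\theta/2).
\]
Using $a_2+b_1-\sigma=m-1$, we obtain
\begin{equation}\label{coop}
\begin{aligned}
\dot s&=k\big[(1-s)e^{-\sigma\theta/2}+se^{\sigma\theta/2}\big]-s(1-s),\\
\dot k/k&=(m+3)\big(s-\tfrac12\big)+4k\sinh(\sigma\theta/2)-\nu .
\end{aligned}
\end{equation}
The corresponding functions for the reflected profile are $\tilde s(\theta)=1-s(-\theta)$ and $\tilde k(\theta)=k(-\theta)$. They solve \eqref{coop} with $-\nu$ in place of $\nu$.

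\medskip\noindent\emph{Claim: $\tilde s<s$ on $\R$.}
The function $y=\tilde s-s$ is even and $z=\log(\tilde k/k)$ is odd. By \eqref{coop} they solve a linear system
\[
\dot y=c_{11}y+c_{12}z,\qquad\dot z=(m+3)y+c_{22}z+2\nu,
\]
with continuous coefficients and $c_{12}\ge0$. Suppose that $y(\theta_0)\ge0$. Replacing $\theta_0$ by $-\theta_0$ if necessary, we also have $z(\theta_0)\ge0$. The system is cooperative, so $y\ge0$ on $[\theta_0,\infty)$. Integrating, we get $U\le C\tilde U$ and $V\le C\tilde V$ at equal large values of $\theta$.

Apply Lemma \ref{KO} with $q=\nu$ to $\tilde V''=\tilde U^{a_2}\tilde V^{a_1}$ on $(t/2,3t/2)$. Since $\tilde U$ is comparable to $t$, it gives $\tilde U^{a_2+2}\tilde V^{a_1-1+\nu}\le C$ for large $t$. The same bound then holds for $(U,V)$. Hence, for large $t$,
\[
V''/V=U^{a_2-2\nu}V^{a_1-1+2\nu}\le Ct^{-2-2\nu}.
\]
As $V$ decreases to zero, this gives
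\[
V(t)=\int_t^\infty(r-t)V''(r)\,dr\le Ct^{-2\nu}V(t),
\]
which is impossible for large $t$. The claim is proved.

\medskip
Now consider
\[
\Gamma=U'-(V/U)^{\sigma-1}V'=\omega U\big[s+(1-s)e^{-\sigma\theta}\big]>0 .
\]
Since $U''=(V/U)^{\sigma-1}V''$, we have
\[
\frac{\dot\Gamma}{\Gamma}=-(\sigma-1)\Phi(\theta,s),\qquad\Phi(\theta,s)=\frac{1-s}{se^{\sigma\theta}+1-s}.
\]
In particular $\Gamma$ is monotone, so $\Gamma-U'=\sigma^{-1}U^{1-\sigma}|(V^\sigma)'|$ has a limit at $+\infty$. This limit is zero, since otherwise $|(V^\sigma)'|\ge ct^{\sigma-1}$ would not be integrable.

Thus $\Gamma(+\infty)=U'(+\infty)$. For the reflected profile, in the same way, $\tilde\Gamma(+\infty)=-V'(-\infty)$. At $\theta=0$, both $\Gamma$ and $\tilde\Gamma$ equal $U'(0)-V'(0)$. Therefore
\[
\log\kappa=(\sigma-1)\int_0^\infty\big[\Phi(\theta,\tilde s)-\Phi(\theta,s)\big]\,d\theta .
\]
The function $\Phi$ is strictly decreasing in $s$, so the integrand is positive by the claim. Hence $\kappa-1$ has the sign of $\nu(\sigma-1)$, which is \eqref{sign}. \qed

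\end{document}
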